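\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rord}{\rho^{\mathrm{ord}}}
\allowdisplaybreaks

\title{Sharp Constants for the $k$-Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-secretary problem, $n$ adversarial values are revealed in random order, and an online algorithm picks up to $k$ of them so as to maximize their expected sum. The optimal competitive ratio is known to be $1-\Theta(1/\sqrt k)$. We study the constant hidden in this bound.

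For ordinal algorithms, which only compare items, we show that the optimal ratio is $1-j_0/\sqrt{2\pi k}+O(\log k/k)$, where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. For every $k$ we also prove a closed-form guarantee, which improves on the ratios that Albers and Ladewig report for each $3\le k\le100$.

Algorithms that use the numeric values do substantially better. We give an explicit one with ratio $1-(1+o(1))/\sqrt{2\pi k}$. Finally, we prove that the optimal ratio over all algorithms is $1-(c^*+o(1))/\sqrt k$, where $c^*$ is the value of a game played on a Brownian bridge. We have no closed form for $c^*$, but show that $0.172<c^*<0.399$, whereas the ordinal constant is $0.959\ldots$
\end{abstract}

\section{Introduction}

In the classical \emph{secretary problem}, $n$ items are inspected one at a time in uniformly random order, and one of them may be kept. Every decision is final. Lindley \cite{Lindley} and Dynkin \cite{Dynkin} showed that the best item can be obtained with probability tending to $1/e$, and that this is optimal.

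The \emph{$k$-secretary problem} allows $k$ items to be kept, and compares their expected total value with the sum of the $k$ largest values. It models the sale of $k$ identical goods to bidders who arrive in random order, and it is the basic special case of the matroid and knapsack secretary problems and of online packing. An algorithm is \emph{ordinal} if it uses the values only through comparisons. We write $\rho_k$ for the best competitive ratio of any algorithm and $\rord_k$ for that of an ordinal one.

\subsection{Previous Work}

Kleinberg \cite{Kleinberg} gave an algorithm with ratio $1-5/\sqrt k$ and showed that $1-\rho_k=\Omega(1/\sqrt k)$. The order $1/\sqrt k$ is also attained by the packing algorithm of Kesselheim, Radke, T\"onnis, and V\"ocking \cite{KRTV}, and with logarithmic memory by Qiao and Zhang \cite{QZ}. Babaioff et al.\ \cite{BIKK} obtained the ratio $1/e$ for every $k$.

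Albers and Ladewig \cite{AL} analyzed the algorithm \textsc{single-ref}, which takes a single threshold from a sample. Their main theorem expresses its ratio as a combinatorial sum. Numerical optimization of its two parameters gives ratios from $0.4119$ for $k=2$ to $0.7569$ for $k=100$. Mladenovic et al.\ \cite{Mlad} obtained $0.427$ and $0.457$ for $k=2$ and $k=3$ with another simple rule.

Buchbinder, Jain, and Singh \cite{BJS} described the best ordinal algorithm by a linear program. Chan, Chen, and Jiang \cite{CCJ} solved its continuous version by a procedure that computes $k^2$ time thresholds. This determines $\rord_k$ implicitly for each $k$, but does not say how it grows. They also showed that values help when $k=2$, since $\rord_2=0.4886\ldots$ and $\rho_2\ge0.492$.

More recently, Mahdian et al.\ \cite{MMSWW} studied the additive regret for values in $[0,1]$ and showed that it is $\Theta(\sqrt k)$. Abdi et al.\ \cite{Abdi} proved that the best probability which an ordinal algorithm can guarantee to \emph{each} of the $k$ best items is $1-\Theta(\sqrt{\log k/k})$. To our knowledge, it was not known whether $\sqrt k(1-\rord_k)$ or $\sqrt k(1-\rho_k)$ converges, nor whether values help at the scale $1/\sqrt k$.

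\subsection{Our Contribution}

We begin with a bound for every $k$. The algorithm \textsc{quota} is the algorithm of \cite{KRTV} specialized to one cardinality constraint, and has no parameters. We show in Theorem~\ref{thm:quota} that its ratio is at least
\begin{equation}\label{eq:closed}
1-\frac{Q(k)}{2k}-\frac{k^ke^{-k}}{k!}\;>\;1-\frac{1.026}{\sqrt k},
\qquad\text{where }Q(k)=\sum_{j=1}^k\binom kj\Big(\frac jk\Big)^j\Big(1-\frac jk\Big)^{k-j}.
\end{equation}
This exceeds the ratio of \textsc{single-ref} listed in \cite{AL} for each $3\le k\le100$; see Table~\ref{tab:ratios}.

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
$k$&3&4&5&10&20&50&100\\
\midrule
\textsc{single-ref} \cite{AL}&0.444&0.478&0.499&0.566&0.630&0.706&0.756\\
\textsc{quota}, bound \eqref{eq:closed}&0.461&0.527&0.573&0.691&0.778&0.858&0.899
\end{tabular}
\caption{Competitive ratios for $n\to\infty$, truncated to three decimals.}
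\label{tab:ratios}
\end{table}

Our first main result is the sharp constant for ordinal algorithms (Theorem~\ref{thm:ord}):
\[
\rord_k=1-\frac{j_0}{\sqrt{2\pi k}}+O\Big(\frac{\log k}{k}\Big),\qquad \frac{j_0}{\sqrt{2\pi}}=0.959\ldots
\]
It is attained by an explicit rule that we call \textsc{bessel}.

We then turn to algorithms that see the values. For values in $[0,1]$, the posted-price rule \textsc{price} has regret less than $\sqrt{k/(2\pi)}$ for every $k$ (Theorem~\ref{thm:price}). The algorithm \textsc{three-phase} removes the need for a bound on the values, and reaches the ratio $1-(1+o(1))/\sqrt{2\pi k}$ (Theorem~\ref{thm:three}). For large $k$, its loss is smaller than that of the best ordinal algorithm by a factor of at least $j_0-o(1)$.

Our second main result identifies the optimum over all algorithms (Theorem~\ref{thm:main}):
\[
\rho_k=1-\frac{c^*+o(1)}{\sqrt k},\qquad 0.172<c^*\le\frac1{\sqrt{2\pi}}=0.398\ldots,
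\]
where $c^*$ is the value of the game in Definition~\ref{def:game}. The optimal regret for values in $[0,1]$ is $(c^*+o(1))\sqrt k$, with the same constant. This characterization is exact, but we have not evaluated $c^*$ beyond the stated bounds.

The ordinal result comes from a Gaussian potential that solves the Bellman equation up to a total error of $O(\log k)$. The rule \textsc{price} follows the idea of updating a dual price by online learning \cite{AD,GM}, with a Poisson analogue of the potential behind Cover's predictor \cite{Cover}. The passage to a Gaussian game is in the spirit of Le Cam's limit experiments \cite{LeCam}.

\section{Preliminaries}

The items have values $v_1\ge\dots\ge v_n\ge0$, and the algorithm knows $n$ and $k$. Ties are broken by independent random labels. The \emph{top items} are $v_1,\dots,v_k$, and $\OPT$ is their sum. We write $\ALG$ for the total value accepted. The \emph{ratio} of an algorithm is the infimum of $\E[\ALG]/\OPT$ over all instances with $n$ items.

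An algorithm can insert worthless items at random positions, so the best ratio is nonincreasing in $n$, also among ordinal algorithms. We define $\rho_k$ and $\rord_k$ as the limits for $n\to\infty$. Let $\alpha_k$ be the supremum over $n$ of the best worst-case \emph{regret} $\OPT-\E[\ALG]$ on instances with values in $[0,1]$. Such instances have $\OPT\le k$, and hence
\begin{equation}\label{eq:alpha}
\alpha_k\le k(1-\rho_k).
\end{equation}

\subsection{Notation}

We write $x^+=\max(x,0)$, $x^-=(-x)^+$, and $0^0=1$. The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$. The sum of the $b$ largest values in a set $S$ is $\OPT_b(S)$. Let $\gamma_k=k^ke^{-k}/k!$. Then $\E(\Poi(k)-k)^+=k\gamma_k$, and $\gamma_k\sqrt{2\pi k}$ increases to $1$ by Stirling's formula. Constants in $O(\cdot)$ are absolute unless a subscript is shown.

\subsection{Random Permutations}

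Let $R_i$ be the rank of the $i$-th arrival among the first $i$ arrivals. The $R_i$ are independent, and $R_i$ is uniform on $\{1,\dots,i\}$. An ordinal algorithm decides on the $i$-th arrival from $R_1,\dots,R_i$ and its random bits.

Let $H_i$ be the number of top items among the first $i$ arrivals. It is hypergeometric with mean $ki/n$ and variance at most $ki/n$. It depends only on the set of these arrivals, so it is independent of $R_1,\dots,R_i$. The $i$-th arrival is a top item if and only if $R_i\le H_i$. For fixed $k$ and $n\to\infty$, the total variation distance between $H_i$ and $\Bin(k,i/n)$ tends to $0$ uniformly in $i$.

An algorithm may also draw $n$ uniform points of $[0,1]$ in advance and assign them to the arrivals in increasing order. The items then have independent uniform \emph{arrival times}, and the number of arrivals in each interval is known beforehand.

\subsection{Normal Approximation}

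Goldstein \cite{Goldstein} proved that the standardized sum of $k$ i.i.d.\ centered variables with variance $\sigma^2$ and third absolute moment $\mu_3$ is within Wasserstein distance $\mu_3/(\sigma^3\sqrt k)$ of $Z$. For Bernoulli variables $\mu_3\le\sigma^2$, which gives the following.

\begin{fact}\label{fact:wass}
For all $k$, $t\in(0,1)$, and real $x$,
$\big|\E(\Bin(k,t)-x)^+-\E(kt+\sqrt{kt(1-t)}\,Z-x)^+\big|\le1$.
\end{fact}

Let $B$ be a standard Brownian bridge on $[0,1]$. The next fact is the local limit theorem for the multinomial distribution, combined with Scheff\'e's lemma.

\begin{fact}\label{fact:llt}
Fix $m\ge2$ and $M>0$. Let $\theta\in[0,M]$ and $|N-(\kappa-\theta\sqrt\kappa)|\le1$. Place $N$ items independently and uniformly into $m$ blocks, and let $N_l$ be the number in block $l$. With independent $\xi_l$ uniform on $[0,1)$, put
\begin{equation}\label{eq:obs}
\tilde X_{j/m}=\frac1{\sqrt\kappa}\sum_{l\le j}\Big(\frac\kappa m-N_l-\xi_l\Big),\qquad 1\le j<m.
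\end{equation}
As $\kappa\to\infty$, the total variation distance between $(\tilde X_{j/m})_{j<m}$ and $(\theta j/m+B_{j/m})_{j<m}$ tends to $0$, uniformly in $\theta$ and $N$.
\end{fact}

\subsection{The Bridge Game}

\begin{definition}\label{def:game}
A \emph{profile} is a nonincreasing function $g\colon[0,M]\to[0,1]$, for some $M>0$. Let $G(x)=\int_0^xg$. A player knows $g$ and observes $X_t=\theta t+B_t$, where $\theta\in[0,M]$ is unknown. A \emph{strategy} $z$ consists of an integer $m\ge2$ and, for $j=1,\dots,m$, a Borel function $z_j\in[0,M]$ of $X_{1/m},\dots,X_{(j-1)/m}$. Put
\[
\Lambda_\theta(z)=G(\theta)-\frac1m\sum_{j=1}^mG(z_j)+\Big(\frac1m\sum_{j=1}^mz_j-\theta\Big)^+
\]
and $\Reg_g(z,\theta)=\E[\Lambda_\theta(z)]$. We define
\[
c^*=\sup_{M,\,g}\ \inf_z\ \sup_{\theta\in[0,M]}\Reg_g(z,\theta).
\]
\end{definition}

The game models an instance with $k-\theta\sqrt k$ items of value $1$, followed by a window of $M\sqrt k$ items whose values trace out $g$. In the $j$-th of $m$ time blocks, the player takes the items of value $1$ and those among the best $z_j\sqrt k$ window items, and she pays $1$ for each item over budget.

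As a function on $[0,M]^m$, $\Lambda_\theta$ is convex and symmetric and takes values in $[0,M]$. Changing one coordinate changes it by at most $M/m$.

\section{Algorithms}

We first state the two ordinal algorithms. The first makes each arrival a candidate with probability $k/n$.

\begin{algorithm}[H]
\DontPrintSemicolon
Draw independent $\xi_1,\dots,\xi_n$ uniformly from $[0,1)$.\;
Call the $i$-th arrival a \emph{candidate} if $R_i-\xi_i\le ki/n$.\;
Accept the first $k$ candidates.\;
\caption{\textsc{quota} (a special case of \cite{KRTV})}
\end{algorithm}

\medskip
The second also reacts to the number $b$ of free slots. Let $J_0,J_1$ be the Bessel functions of the first kind. Define $s\colon[0,1]\to[0,j_0]$ parametrically by
\begin{equation}\label{eq:param}
t=\frac{J_0(r)^2}{J_0(r)^2+J_1(r)^2},\qquad s(t)=r-\frac{J_0(r)J_1(r)}{J_0(r)^2+J_1(r)^2},\qquad 0\le r\le j_0 .
\end{equation}
Lemma~\ref{lem:ode} shows that this is well defined. For integers $b$, let
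\[
U(t,b)=\E\big(k(1-t)-b+\sqrt k\,s(t)Z\big)^+,\qquad \Delta(t,b)=U(t,b-1)-U(t,b).
\]

\begin{algorithm}[H]
\DontPrintSemicolon
Reject the first $\lceil n/k\rceil$ and the last $\lceil n/k\rceil$ arrivals.\;
At any other position $i$, if $b\ge1$ slots are free and $R_i=j$, accept if and only if $\Pr[H_i\ge j]>\Delta(i/n,b)$.\;
\caption{\textsc{bessel}}
\end{algorithm}

\medskip
The next rule is for values in $[0,1]$ and uses arrival times. Let $b(t)$ be $k$ minus the number of items selected before time $t$, and let $\lambda(t,b)=\Pr[\Poi(k(1-t))\ge b]$.

\begin{algorithm}[H]
\DontPrintSemicolon
Select an item of value $v$ arriving at time $t$ if and only if $v\ge\lambda(t,b(t))$.\;
Accept the first $k$ selected items.\;
\caption{\textsc{price}}
\end{algorithm}

\medskip
The last algorithm handles arbitrary values. Its parameters are a number $\eps<1/4$, with $1/\eps$ an integer, and a \emph{middle rule} that selects items online. Let $k_1=k_3=\lfloor\eps k\rfloor$ and $\kappa=k_2=k-2k_1$. We add items of value $0$ so that $n\ge2k$.

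\begin{algorithm}[H]
\DontPrintSemicolon
Split $[0,1]$ into three consecutive phases of lengths $k_1/k$, $k_2/k$, $k_3/k$. Let $S_i$ be the set of items arriving in phase $i$.\;
Run \textsc{quota} on $S_1$ with $k_1$ slots. The \emph{pivot} is the item of rank $\lfloor k_1(1-k^{-1/3})\rfloor$ in $S_1$. Let $V$ be its value, and call an item \emph{high} if it beats the pivot.\;
Run the middle rule on $S_2$, and accept what it selects while the total is below $k$. Let $A$ be the number of items it selects.\;
Run \textsc{quota} on $S_3$ with $k_3-(A-\kappa)^+$ slots, if this number is positive.\;
\caption{\textsc{three-phase}}
\end{algorithm}

\medskip
If $S_1$ is too small to contain an item that the algorithm refers to, all later items are rejected.

An ordinal algorithm is a \emph{threshold algorithm} if, for fixed random bits and fixed $R_1,\dots,R_{i-1}$, lowering $R_i$ never turns an acceptance of the $i$-th arrival into a rejection. Both \textsc{quota} and \textsc{bessel} are of this kind. The following reduction is from \cite{BJS} and \cite[Section~3]{AL}.

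\begin{lemma}\label{lem:mono}
Let $L$ be the expected number of top items that an ordinal algorithm rejects. Its ratio is at most $1-L/k$, with equality for a threshold algorithm.
\end{lemma}

\begin{proof}
The instance with $k$ ones and $n-k$ zeros gives the upper bound. For a threshold algorithm, let $p_a$ be the probability of accepting $v_a$. Suppose that $v_{a+1}$ is accepted at position $i$, and swap $v_a$ with $v_{a+1}$. This preserves $R_1,\dots,R_{i-1}$ and does not increase $R_i$, so $v_a$ is now accepted. Hence $p_a\ge p_{a+1}$. Chebyshev's sum inequality gives $\sum_{a\le k}p_av_a\ge\frac1k\big(\sum_{a\le k}p_a\big)\OPT=(1-L/k)\OPT$.
\end{proof}

\section{Analysis of QUOTA}

\begin{theorem}\label{thm:quota}
For all $k$ and $n$, the ratio of \textsc{quota} is at least $1-3/(2\sqrt k)$. For each $k$, its lower limit as $n\to\infty$ is at least
\[
1-\frac{Q(k)}{2k}-\gamma_k>1-\frac{1+\pi/2}{\sqrt{2\pi k}}.
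\]
\end{theorem}

\begin{proof}
If $n\le k$, every item is accepted, so let $n>k$. The variables $R_i-\xi_i$ are independent and uniform on $(0,i]$. Thus the number of candidates is $\Bin(n,k/n)$. The $i$-th arrival is a top item but no candidate exactly when $ki/n<R_i-\xi_i\le H_i$. Therefore
\begin{equation}\label{eq:quotaL}
L\le\sum_{i=1}^n\frac{\E(H_i-ki/n)^+}{i}+\E\big(\Bin(n,k/n)-k\big)^+.
\end{equation}
Since $\E(Y-\E Y)^+\le\frac12\sqrt{\operatorname{Var}Y}$, we get $L\le\frac12\sum_i\sqrt{k/(ni)}+\frac12\sqrt k\le\frac32\sqrt k$. Lemma~\ref{lem:mono} gives the first claim.

Let $f(t)=\E(\Bin(k,t)-kt)^+$. Each term of the sum in \eqref{eq:quotaL} is at most $k/n$. By dominated convergence, the right side of \eqref{eq:quotaL} tends to $\int_0^1f(t)/t\dd t+k\gamma_k$. We have $f(t)=f(1-t)$, and $t^j(1-t)^{k-j}$ has derivative $t^{j-1}(1-t)^{k-j-1}(j-kt)$. Hence
\[
2\int_0^1\frac{f(t)}t\dd t=\int_0^1\frac{f(t)}{t(1-t)}\dd t
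=\sum_{j=1}^k\binom kj\int_0^{j/k}t^{j-1}(1-t)^{k-j-1}(j-kt)\dd t=Q(k).
\]
Finally, $\gamma_k<1/\sqrt{2\pi k}$, and $Q(k)<\sqrt{\pi k/2}$ by Lemma~\ref{lem:Q} in the appendix.
\end{proof}

\section{Analysis of BESSEL}

We show that $U(t,b)$ approximates the least expected number of top items that an ordinal algorithm must miss after time $t$ with $b$ free slots. This bounds the loss of \textsc{bessel} from above, and that of every ordinal algorithm from below.

\subsection{The Potential}

The following lemma is the source of the constant $j_0$. It is proved in Appendix~\ref{app:bessel}.

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:param} defines a continuous function $s$ on $[0,1]$ with $s(0)=j_0$ and $s(1)=0$. On $(0,1)$ it is positive and smooth, and
\begin{equation}\label{eq:ode}
s'(t)+\frac1{2s(t)}+\sqrt{\frac{1-t}t}=0.
\end{equation}
Moreover, $s(t)^2\ge1-t$. As $u\to0$, we have $s(u)=j_0-O(\sqrt u)$ and $s(1-u)=O(\sqrt u)$.
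\end{lemma}

For an integrable variable $Y$ and $\delta\in(0,1)$, define
\[
\Gamma(Y,\delta)=\min_{x\in\mathbb R}\big\{x\delta+\E(Y-x)^+\big\}.
\]
If $Y$ takes values in $\{0,\dots,i\}$, the minimum is attained at an integer in this range, and
\begin{equation}\label{eq:Gdisc}
\Gamma(Y,\delta)=\sum_{j=1}^i\min\{\Pr[Y\ge j],\delta\}.
\end{equation}
If $Y=\mu+\tau Z$ with $\tau>0$, the minimizer satisfies $\Pr[Y>x]=\delta$, which gives $\Gamma(Y,\delta)=\mu\delta+\tau\phi(\Phi^{-1}(\delta))$.

\begin{lemma}\label{lem:bellman}
For all $t\in(0,1)$ and all integers $b$,
\[
\Big|\partial_tU(t,b)+\frac1t\,\Gamma\big(\Bin(k,t),\Delta(t,b)\big)\Big|=O\Big(\frac1t+\frac1{1-t}\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt k\,s(t)$ and $x=(k(1-t)-b)/\sigma$. Then $U=\sigma\,(x\Phi(x)+\phi(x))$, and
\[
\partial_tU=\sigma'\phi(x)-k\Phi(x),\qquad
\Delta=\int_0^1\Phi(x+u/\sigma)\dd u=\Phi(x)+\frac{\phi(x)}{2\sigma}+O(\sigma^{-2}).
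\]
Since $\Phi^{-1}(\Delta)\in[x,x+1/\sigma]$, we have $\phi(\Phi^{-1}(\Delta))=\phi(x)+O(1/\sigma)$. By Fact~\ref{fact:wass},
\[
\Gamma(\Bin(k,t),\Delta)=kt\Delta+\sqrt{kt(1-t)}\,\phi(\Phi^{-1}(\Delta))+O(1).
\]
The expression in the lemma is therefore
\[
\phi(x)\Big(\sigma'+\frac k{2\sigma}+\sqrt{\frac{k(1-t)}t}\Big)+O\Big(\frac k{\sigma^2}+\frac1\sigma\sqrt{\frac{k(1-t)}t}+\frac1t\Big).
\]
The first term vanishes by \eqref{eq:ode}. The second is as claimed because $\sigma^2\ge k(1-t)$.
\end{proof}

\subsection{Competitive Ratio}

\begin{theorem}\label{thm:ord}
As $k\to\infty$,
\[
\rord_k=1-\frac{j_0}{\sqrt{2\pi k}}+O\Big(\frac{\log k}k\Big).
\]
For $n\to\infty$, \textsc{bessel} attains a ratio of this form.
\end{theorem}

\begin{proof}
Fix $k\ge3$ and let $n$ be large. Put $t_i=i/n$, $i_0=\lceil n/k\rceil$, and $i_1=n-i_0$. Consider any ordinal rule, for now allowed to accept more than $k$ items. Let $b_i$ be $k$ minus the number of acceptances among the first $i$ arrivals. Let $\ell_i$ indicate that the $i$-th arrival is a top item and is rejected.

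Let $i_0<i\le i_1$. Condition on the random bits and on $R_1,\dots,R_{i-1}$, and write $\Delta=\Delta(t_i,b_{i-1})$. Given $R_i=j$, a rejection makes the expectation of $\ell_i$ equal to $\Pr[H_i\ge j]$, whereas an acceptance raises $U(t_i,\cdot)$ by $\Delta$. By \eqref{eq:Gdisc}, the conditional expectation satisfies
\begin{equation}\label{eq:step}
\E\big[\ell_i+U(t_i,b_i)-U(t_i,b_{i-1})\big]\ge\frac1i\,\Gamma(H_i,\Delta).
\end{equation}
Equality holds for the rule $\mathcal B$ that runs \textsc{bessel} without the test $b\ge1$.

On $[1/k,1-1/k]$, the derivative $\partial_t^2U$ is bounded uniformly in $b$. So $U(t_i,b)-U(t_{i-1},b)=\partial_tU(t_i,b)/n+O_k(n^{-2})$. Replacing $H_i$ by $\Bin(k,t_i)$ changes $\Gamma$ by an amount that tends to $0$ as $n\to\infty$, uniformly in $i$ and $\Delta$. We now sum \eqref{eq:step} over $i$ and apply Lemma~\ref{lem:bellman}. Since $\int_{1/k}^{1-1/k}(1/t+1/(1-t))\dd t=O(\log k)$, for large $n$ we obtain
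\begin{equation}\label{eq:sum}
\E\Big[\sum_{i_0<i\le i_1}\ell_i+U(t_{i_1},b_{i_1})-U(t_{i_0},b_{i_0})\Big]\ge-O(\log k).
\end{equation}
For $\mathcal B$, the left side is also at most $O(\log k)$. By Lemma~\ref{lem:ode},
\[
U(t_{i_0},k)=j_0\sqrt{k/(2\pi)}+O(1),\qquad b^-\le U(t_{i_1},b)\le b^-+O(1).
\]

A feasible algorithm has $b_{i_1}\ge0$. It also has $b_{i_0}\le k$, and $U$ decreases in $b$. So \eqref{eq:sum} gives $L\ge j_0\sqrt{k/(2\pi)}-O(\log k)$.

For $\mathcal B$ we have $b_{i_0}=k$. The algorithm \textsc{bessel} accepts all but $b_{i_1}^-$ of the items that $\mathcal B$ accepts. The expected number of top items outside the positions $i_0<i\le i_1$ is $O(1)$. Hence \textsc{bessel} has $L\le j_0\sqrt{k/(2\pi)}+O(\log k)$. Lemma~\ref{lem:mono} completes the proof.
\end{proof}

\section{Analysis of PRICE and THREE-PHASE}

\subsection{Bounded Values}

\begin{theorem}\label{thm:price}
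Let all values lie in $[0,1]$. Suppose that \textsc{price} selects $A$ items of total value $P$. Then
\[
\E\big[P-(A-k)^+\big]\ge\OPT-k\gamma_k .
\]
In particular, $\alpha_k\le k\gamma_k<\sqrt{k/(2\pi)}$ for every $k$.
\end{theorem}

\begin{proof}
Let $W(t,b)=\E(\Poi(k(1-t))-b)^+$. Then $W(t,b-1)-W(t,b)=\lambda(t,b)$ and $\partial_tW(t,b)=-k\lambda(t,b)$. Along a run, $W(t,b(t))$ starts at $k\gamma_k$ and ends at $(A-k)^+$. Let $\lambda_a$ be the price offered to item $v_a$, and let $\bar\lambda=\int_0^1\lambda(t,b(t))\dd t$. Then
\[
(A-k)^+-k\gamma_k=\sum_{a\text{ selected}}\lambda_a-k\bar\lambda ,
\]
and therefore
\begin{equation}\label{eq:price}
P-(A-k)^+=\sum_a(v_a-\lambda_a)^++k\bar\lambda-k\gamma_k\ge\OPT-\sum_{a\le k}\lambda_a+k\bar\lambda-k\gamma_k .
\end{equation}

It remains to show that $\E[\lambda_a]\le\E[\bar\lambda]$. Let $b_a(t)$ be the budget in the run with item $v_a$ deleted. It agrees with $b(t)$ until $v_a$ arrives, and it is independent of the arrival time of $v_a$. So $\E[\lambda_a]=\int_0^1\E[\lambda(t,b_a(t))]\dd t$. Moreover, $b_a(t)\ge b(t)$ for all $t$. Indeed, a budget drops by at most one at a time, and at any other item equal budgets lead to equal decisions. Since $\lambda$ is nonincreasing in $b$, the claim follows.

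The first $k$ selected items have value at least $P-(A-k)^+$, which gives the bound on $\alpha_k$.
\end{proof}

\subsection{Reduction to the Middle Phase}

In the analysis of \textsc{three-phase}, $\eps$ is fixed. Terms $o(\cdot)$ refer to $k\to\infty$ and are uniform in $n$ and the values.

Each item lies in $S_i$ with probability $k_i/k$, independently. Let $Y_i(h)$ count the items of $S_i$ among $v_1,\dots,v_h$. Call the partition $(S_1,S_2,S_3)$ \emph{typical} if
\begin{equation}\label{eq:typ}
\big|Y_i(h')-Y_i(h)-(h'-h)k_i/k\big|\le\sqrt{h'-h}\,\ln k
\end{equation}
for all $i$ and all $0\le h<h'\le2k$. By Hoeffding's inequality and a union bound, this event $\mathcal T$ has probability $1-o(1/k)$.

On $\mathcal T$, inequality \eqref{eq:typ} with $i=1$ shows that the pivot is $v_h$ with $h=k-(1+o(1))k^{2/3}$. Hence $V\le\OPT/h$ and $Y_i(h)=k_i-(1+o(1))k_ik^{-1/3}$. For large $k$ this gives
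\begin{equation}\label{eq:pivot}
V\le(1+o(1))\frac{\OPT}k,\qquad S_i\text{ contains at most }k_i-k^{0.6}\text{ high items}.
\end{equation}
Let $\ALG_2$ be the total value selected by the middle rule, and put
\[
D=\OPT_\kappa(S_2)-\ALG_2+V(A-\kappa)^+.
\]
On $\mathcal T$ we have $D\ge0$, because a selected item beyond the best $\kappa$ is not high.

\begin{lemma}\label{lem:reduction}
Suppose that, given any typical partition, $A\le\kappa+k^{0.6}$ holds with probability $1-o(k^{-1/2})$. Suppose also that $\E[D\mathbf 1_{\mathcal T}]\le(\beta+o(1))\OPT/\sqrt k$. Then \textsc{three-phase} has ratio at least $1-(\beta+O(\sqrt\eps)+o(1))/\sqrt k$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the event that $\mathcal T$ holds and $A\le\kappa+k^{0.6}$. Its complement contributes $o(\OPT/\sqrt k)$ to the expected loss.

On $\mathcal F$, every item selected by the middle rule is accepted, and phase 3 has $b\ge k_3-k^{0.6}$ slots. By \eqref{eq:pivot}, the items of $S_i$ beyond the best $k_i-k^{0.6}$ have value at most $V$. Therefore
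\[
\OPT\le\sum_{i=1}^3\Big(\OPT_{k_i}(S_i)+V(Y_i(k)-k_i)^+\Big),\qquad
\OPT_{k_3}(S_3)\le\OPT_b(S_3)+V(A-\kappa)^+ .
\]
Let $\ALG_1$ and $\ALG_3$ be the values accepted in phases 1 and 3. On $\mathcal F$ we obtain
\[
\OPT-\ALG\le D+V\sum_{i=1}^3(Y_i(k)-k_i)^++\big(\OPT_{k_1}(S_1)-\ALG_1\big)+\big(\OPT_b(S_3)-\ALG_3\big).
\]

Each $Y_i(k)$ has mean $k_i$ and variance at most $2\eps k$. So the second term contributes $O(\sqrt{\eps/k})\OPT$ in expectation. Given the partition and the earlier phases, the order within a phase is uniform. By Theorem~\ref{thm:quota}, the last two terms contribute $O(1/\sqrt{\eps k})\,\E[\OPT_{k_i}(S_i)]$ for $i=1,3$. Now $\OPT_{k_i}(S_i)$ is at most $k_iv_k$ plus the value of the top items in $S_i$. Its expectation is thus at most $2\eps\OPT$, and these terms also contribute $O(\sqrt{\eps/k})\OPT$.
\end{proof}

\subsection{Competitive Ratio}

The \emph{price rule} rescales phase 2 to $[0,1]$ and selects as \textsc{price} does with $\kappa$ slots, using modified values $w$. A high item has $w=1$. Any other item of value $v$ has $w=(1-1/k)v/V$, or $w=0$ if $V=0$.

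\begin{theorem}\label{thm:three}
With the price rule, \textsc{three-phase} has ratio at least
\[
1-\frac{1/\sqrt{2\pi}+O(\sqrt\eps)+o(1)}{\sqrt k}.
\]
If $\eps\to0$ slowly enough as $k\to\infty$, the ratio is at least $1-(1+o(1))/\sqrt{2\pi k}$.
\end{theorem}

\begin{proof}
Fix a typical partition. All high items of $S_2$ are selected, and all of them are among its best $\kappa$ items. So their values cancel in $D$. Every other item satisfies $Vw\le v\le Vw+V/k$. Theorem~\ref{thm:price}, applied to the values $w$, now gives $\E[D]\le V(\kappa\gamma_\kappa+1)$. By \eqref{eq:pivot} we may take $\beta=1/\sqrt{2\pi}$ in Lemma~\ref{lem:reduction}.

It remains to bound $A$. If only high items are selected, then $A\le\kappa$. Otherwise, let $t$ be the last time at which another item is selected. The price at this time is at most $1-1/k$, so $\Pr[\Poi(\kappa(1-t))<b(t)]\ge1/k$. For large $k$, the Chernoff bound forces $b(t)\ge\kappa(1-t)-k^{0.55}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability $1-o(1/k)$ at most $\kappa(1-u)+k^{0.55}$ high items arrive after time $u$, simultaneously for all $u$. In that case $A-\kappa\le2k^{0.55}+1\le k^{0.6}$.
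\end{proof}

\section{The Optimal Algorithm}

We now show that the bridge game captures the $k$-secretary problem at the scale $1/\sqrt k$, by simulating each in the other.

\subsection{From Algorithms to Strategies}

\begin{lemma}\label{lem:hard}
We have $c^*\le\liminf_{k\to\infty}\alpha_k/\sqrt k$.
\end{lemma}

\begin{proof}
Fix a profile $g$ on $[0,M]$ and an integer $m\ge2$, and let $k$ be large. Take an algorithm for $n=k^4$ items whose regret on values in $[0,1]$ is at most $\alpha_k+1$. For $\theta\in[0,M]$, consider the instance with
\begin{itemize}
\item $N=\lfloor k-\theta\sqrt k\rfloor$ \emph{sure items} of value $1$,
\item \emph{window items} of values $g(i/\sqrt k)$ for $1\le i\le M\sqrt k$,
\end{itemize}
and zeros otherwise. It has $\OPT\ge N+\sqrt k\,G(\theta)-1$.

Give the sure and window items independent uniform times. Present an item with time $t$ at position $\lceil nt\rceil$, discard it if this position is already taken, and fill all other positions with zeros. A collision has probability at most $4k^2/n$, and given that there is none, the order is uniform. Hence $\OPT-\E[\ALG]\le\alpha_k+2$. The decision on an item depends only on the items that have arrived up to its time, through a rule that does not involve $\theta$.

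\paragraph{The value of one block.}
Split $[0,1]$ into $m$ equal blocks. Suppose that $N_j$ sure items arrive in block $j$, and that $A_j$ of the sure and window items in this block are accepted. Let $\zeta_j=m(A_j-N_j)/\sqrt k$ and $y_j=\min(\zeta_j^+,M)$.

Let $n_j(q)$ count the window items of block $j$ with value above $q$, and put $e_j=\int_0^1|n_j(q)-\E n_j(q)|\dd q$. Then $\E[e_j]\le(M\sqrt k)^{1/2}$, and $\E n_j(q)$ is at most $\sqrt k/m$ times the measure of $\{g>q\}$. We claim that the value accepted in block $j$ is at most
\begin{equation}\label{eq:block}
N_j+\frac{\sqrt k}m\big(G(y_j)-\zeta_j^-\big)+e_j .
\end{equation}
If $\zeta_j<0$, this holds because the value is at most $A_j$. Otherwise, the value is at most $N_j$ plus the sum of the best $A_j-N_j$ window items of the block. For any $p\in[0,1]$, that sum is at most
\[
p(A_j-N_j)+\int_p^1n_j(q)\dd q\le\frac{\sqrt k}m\Big(p\zeta_j+\int_0^M(g(x)-p)^+\dd x\Big)+e_j .
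\]
Choosing $p=g(\zeta_j)$ if $\zeta_j\le M$, and $p=0$ otherwise, proves the claim.

Since $\sum_jA_j\le k$, we have $\frac1m\sum_j\zeta_j\le\theta+1/\sqrt k$. As $y_j\le\zeta_j+\zeta_j^-$, it follows that $(\frac1m\sum_jy_j-\theta)^+\le\frac1m\sum_j\zeta_j^-+1/\sqrt k$. Summing \eqref{eq:block} now gives $\OPT-\ALG\ge\sqrt k\,\Lambda_\theta(y)-\sum_je_j-2$. So, uniformly in $\theta$,
\begin{equation}\label{eq:Ly}
\E[\Lambda_\theta(y)]\le\alpha_k/\sqrt k+o(1).
\end{equation}

\paragraph{The strategy.}
Given $N_1,\dots,N_m$, the sure items are uniform within their blocks, and the window items are independent of them. Thus the conditional law of $y_j$ depends only on $N_1,\dots,N_j$, and not otherwise on $\theta$. Put $z_1=0$ and $z_{j+1}=\E[y_j\mid N_1,\dots,N_j]$ for $j<m$. By the convexity and symmetry of $\Lambda_\theta$,
\[
\E[\Lambda_\theta(z)]\le\E[\Lambda_\theta(y_1,\dots,y_{m-1},0)]\le\E[\Lambda_\theta(y)]+M/m .
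\]
The counts can be recovered from the observations \eqref{eq:obs} with $\kappa=k$, since $N_j=\lfloor k/m-\sqrt k(\tilde X_{j/m}-\tilde X_{(j-1)/m})\rfloor$. Applying this formula to $X$ turns $z$ into a strategy, which plays $0$ if the recovered counts cannot occur. By Fact~\ref{fact:llt} and \eqref{eq:Ly},
\[
\sup_\theta\Reg_g(z,\theta)\le\alpha_k/\sqrt k+M/m+o(1).
\]
Take the lower limit in $k$, let $m\to\infty$, and take the supremum over $g$.
\end{proof}

Together with Theorem~\ref{thm:price}, this shows that $c^*\le1/\sqrt{2\pi}$.

\subsection{From Strategies to Algorithms}

We define a second middle rule, the \emph{game rule}. Let $M=\eps^{-2}$ and $d=\eps^{-3}$. For $\ell=0,\dots,d$, the \emph{marker} $u_\ell$ is the item of $S_1$ whose rank in $S_1$ is
\[
\Big\lfloor k_1\Big(1+\frac{\ell\eps-M/2}{\sqrt\kappa}\Big)\Big\rfloor .
\]
For large $k$, all markers lie below the pivot. An item of $S_2$ is \emph{sure} if it beats $u_0$, and it is in \emph{class} $\ell$ if it lies between $u_{\ell-1}$ and $u_\ell$.

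Let $g_\ell$ be the value of $u_\ell$ divided by $V$ and rounded down to a multiple of $\eps^3$, with $g_\ell=0$ if $V=0$. Define a profile on $[0,M]$ by $g(x)=g_\ell$ for $\ell=\lceil x/\eps\rceil$. Only finitely many profiles can arise. For each of them, fix in advance a strategy with $\sup_\theta\Reg_g(z,\theta)\le c^*+\eps$.

The game rule uses the strategy for $g$ and splits phase 2 into its $m$ equal blocks. It computes the observations \eqref{eq:obs} from the numbers $N_l$ of sure items in the blocks, and passes them to the strategy. In block $j$ it selects the sure items and all items in the classes $\ell\le z_j/\eps$.

\begin{lemma}\label{lem:game}
The game rule satisfies the assumptions of Lemma~\ref{lem:reduction} with $\beta=c^*+O(\eps)$.
\end{lemma}

\begin{proof}
Fix a typical partition. Let $N$ be the number of sure items, and define $\theta$ by $N=\kappa-\theta\sqrt\kappa$. By \eqref{eq:typ}, the marker $u_\ell$ is $v_{h_\ell}$ with $h_\ell=k+O_\eps(\sqrt k\ln k)$, and $N=\kappa+O_\eps(\sqrt k\ln k)$. Apply \eqref{eq:typ} to $h_{\ell-1}$ and $h_\ell$, first with $i=1$ and then with $i=2$. This shows that each class has $(\eps+o(1))\sqrt\kappa$ items. In particular, $A\le\kappa+k^{0.6}$ always holds for large $k$.

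\paragraph{Case $\theta\in[0,M]$.}
The sure items are all selected and belong to the best $\kappa$ items of $S_2$, so their values cancel in $D$. The values in class $\ell$ lie between $Vg_\ell$ and $V(g_{\ell-1}+\eps^3)$, and $\sum_\ell\eps(g_{\ell-1}-g_\ell+\eps^3)\le2\eps$. So the other $\theta\sqrt\kappa$ items counted in $\OPT_\kappa(S_2)$ have total value at most $V\sqrt\kappa\,(G(\theta)+2\eps+o(1))$.

The arrival times of the class items are independent of $z$, which depends only on the sure items and the $\xi_l$. Given $z$, the selected class items therefore have expected total value at least $V\sqrt\kappa\,(\frac1m\sum_jG(z_j)-\eps-o(1))$. Their number has mean at most $\sqrt\kappa\,(\frac1m\sum_jz_j+o(1))$ and variance $O_\eps(\sqrt k)$. Hence
\[
\E\big[(A-\kappa)^+\mid z\big]\le\sqrt\kappa\,\Big(\Big(\frac1m\sum_jz_j-\theta\Big)^++o(1)\Big).
\]
Combining these estimates with Fact~\ref{fact:llt}, we get
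\[
\E[D]\le V\sqrt\kappa\,\big(\E[\Lambda_\theta(z)]+3\eps+o(1)\big)\le V\sqrt k\,\big(c^*+4\eps+o(1)\big).
\]
The $o(1)$ terms are uniform because there are finitely many profiles.

\paragraph{Case $\theta\notin[0,M]$.}
All sure items are selected, and the other items have value at most $V$. So $\OPT_\kappa(S_2)-\ALG_2\le V\sqrt\kappa\,\theta^+$. Also $(A-\kappa)^+\le\sqrt\kappa\,(\theta^-+M+o(1))$. Since $|\theta-M/2|\ge M/2$,
\[
D\le V\sqrt k\,\big(|\theta|+M+o(1)\big)\le V\sqrt k\,\Big(\frac{8(\theta-M/2)^2}{M}+o(1)\Big).
\]

\paragraph{Averaging over the partition.}
The process $T(h)=Y_2(h)-(\kappa/k_1)Y_1(h)$ has independent centered increments of variance $O(1/\eps)$. By Doob's inequality, $\E[\max_{h\le2k}T(h)^2]=O(k/\eps)$. On $\mathcal T$ we have $N=Y_2(h_0)$ with $h_0\le2k$, and the choice of $u_0$ gives $\theta-M/2=-T(h_0)/\sqrt\kappa+o(1)$. Thus $\E[(\theta-M/2)^2\mathbf 1_{\mathcal T}]=O(1/\eps)$. As $1/(\eps M)=\eps$, the two cases and \eqref{eq:pivot} give $\E[D\mathbf 1_{\mathcal T}]\le(c^*+O(\eps)+o(1))\OPT/\sqrt k$.
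\end{proof}

\subsection{Competitive Ratio}

\begin{theorem}\label{thm:main}
We have
\[
\lim_{k\to\infty}\sqrt k\,(1-\rho_k)=\lim_{k\to\infty}\frac{\alpha_k}{\sqrt k}=c^*,
\qquad\text{and}\qquad
0.172<\frac12\Big(1-\frac{\Phi(-1)}{\phi(1)}\Big)\le c^*\le\frac1{\sqrt{2\pi}} .
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:reduction} and~\ref{lem:game} give $\limsup_k\sqrt k(1-\rho_k)\le c^*+O(\sqrt\eps)$ for arbitrarily small $\eps$. With Lemma~\ref{lem:hard} and \eqref{eq:alpha}, both limits exist and equal $c^*$. The upper bound on $c^*$ was noted after Lemma~\ref{lem:hard}.

For the lower bound, take $M=2$ and $g\equiv1/2$. This corresponds to instances with values $1$, $1/2$, and $0$, similar to those in \cite{MMSWW}. Given a strategy, write $z(t)=z_j$ for $(j-1)/m\le t<j/m$. Then
\[
\frac{\Reg_g(z,0)+\Reg_g(z,2)}2=\int_0^1\frac12\Big(\E_{\theta=0}\Big[\frac{z(t)}2\Big]+\E_{\theta=2}\Big[1-\frac{z(t)}2\Big]\Big)\dd t .
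\]
The integrand is the average error of a randomized test between $\theta=0$ and $\theta=2$ that sees $X$ up to time $t$. Given $X_t$, the law of the earlier path does not depend on $\theta$. Moreover, $X_t$ is normal with mean $\theta t$ and variance $t(1-t)$. By the Neyman--Pearson lemma, the error is at least $\Phi(-\sqrt{t/(1-t)})$. Hence
\[
c^*\ge\int_0^1\Pr\Big[Z>\sqrt{\frac t{1-t}}\Big]\dd t=\frac12\,\E\Big[\frac{Z^2}{1+Z^2}\Big]=\frac12\Big(1-\frac{\Phi(-1)}{\phi(1)}\Big)=0.1721\ldots\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

For large $k$, the best ordinal algorithm loses a $(0.959\ldots+o(1))/\sqrt k$ fraction of the optimum. The best unrestricted algorithm loses a $(c^*+o(1))/\sqrt k$ fraction, which is less than half as much.

The main question left open is the numerical value of $c^*$, together with an explicit optimal strategy for the bridge game. It would also be interesting to know whether $\rord_k>1-j_0/\sqrt{2\pi k}$ holds for every $k$. The known values for $k=1$ and $k=2$ satisfy this inequality, in both cases with a slack close to $1/(3k)$. Finally, our results do not determine $\rho_k$ for any fixed $k\ge2$.

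\appendix

\section{Omitted Proof for QUOTA}

The function $Q$ is Ramanujan's $Q$-function, and the following bound is classical. We include a short proof.

\begin{lemma}\label{lem:Q}
For every $k\ge1$, we have $Q(k)<\sqrt{\pi k/2}$.
\end{lemma}

\begin{proof}
The term $j=k$ of $Q(k)$ equals $1$. For $j<k$, the $j$-th term is $\gamma_j\gamma_{k-j}/\gamma_k$. Since $\gamma_j\sqrt{2\pi j}$ increases to $1$, this is at most $\sqrt{k/(2\pi j(k-j))}$. By convexity,
\[
\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}\le\int_{1/2}^{k-1/2}\frac{\mathrm dx}{\sqrt{x(k-x)}}=\pi-4\arcsin\frac1{\sqrt{2k}}\le\pi-\frac4{\sqrt{2k}} .
\]
Hence $Q(k)\le\sqrt{\pi k/2}+1-2/\sqrt\pi<\sqrt{\pi k/2}$.
\end{proof}

\section{Omitted Proof for BESSEL}\label{app:bessel}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
We use the identities $J_0'=-J_1$ and $J_1'=J_0-J_1/r$. We also use that $J_0(0)=1$, $J_1(0)=0$, $J_0>0$ on $[0,j_0)$, and $J_1>0$ on $(0,j_0]$.

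Let $\omega(r)\in[0,\pi/2]$ be the polar angle of the point $(J_0(r),J_1(r))$. Then $\omega(0)=0$ and $\omega(j_0)=\pi/2$, and \eqref{eq:param} reads $t=\cos^2\omega$ and $s=r-\sin\omega\cos\omega$. For $r>0$,
\[
\frac{\mathrm d\omega}{\mathrm dr}=\frac{J_0J_1'-J_1J_0'}{J_0^2+J_1^2}=1-\frac{\sin\omega\cos\omega}r=\frac sr .
\]
The derivative is at most $1$, so $\sin\omega\cos\omega<\omega\le r$, and thus $s>0$ for $r>0$. Consequently $\omega$ is strictly increasing, and $t$ decreases strictly from $1$ to $0$. So $s$ is a continuous function of $t$, smooth on $(0,1)$, with $s(1)=0$ and $s(0)=j_0$. Furthermore,
\[
\frac{\mathrm ds}{\mathrm d\omega}=\frac rs-\cos2\omega=\frac{\sin\omega\cos\omega}s+2\sin^2\omega,\qquad
\frac{\mathrm dt}{\mathrm d\omega}=-2\sin\omega\cos\omega .
\]
Dividing gives $\mathrm ds/\mathrm dt=-1/(2s)-\tan\omega$. This is \eqref{eq:ode}, because $\tan\omega=\sqrt{(1-t)/t}$.

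Equation \eqref{eq:ode} implies $(s^2)'\le-1$, so $s(t)^2\ge1-t$. It follows that $|s'(t)|\le\frac12(1-t)^{-1/2}+t^{-1/2}$. Integrating over $[0,u]$ and over $[1-u,1]$ gives the last two estimates.
\end{proof}

\end{document}
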